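\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\BS}{\overline{S}}
\newcommand{\bS}{\underline{S}}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{Sharp limit theorems for Borel functionals of Brownian local times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the fluctuations of $\int_\R f(h^{-1/2}(L^{x+h}-L^x))\,dx$ as $h\to0$, where $L$ is Brownian local time, for every Borel function $f$ for which the statistic and its natural centering are defined. Campese, Lengert and Podolskij proved a mixed normal limit at rate $\sqrt h$ for $C^1$ functions such that $f$ and $f'$ grow polynomially. We show that this limit theorem holds if and only if $\int_0^1(\int_{-r}^r f)^2\,dr/r<\infty$. No continuity or square integrability of $f$ is needed. When the integral diverges, the two ends of the Brownian range dominate, and we obtain a central limit theorem with a slower explicit rate and the universal variance $\frac14-\frac1{2\pi}$. The proof compares the local time with a squared Bessel process of dimension four and rests on a martingale approximation whose error depends on the test function only through its $L^1$ norm.
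\end{abstract}

\section{Introduction}

Integrated increments of Brownian local time first drew attention through the Hamiltonian of a polymer model, and their fluctuations have been studied in \cite{C17,CLP24,CLMR10,HN09,HN10,R11,R11b}. Let $(W_t)_{t\in[0,1]}$ be a standard Brownian motion on $(\Omega,\f,\PP)$ and let $(L^x)_{x\in\R}$ be the continuous density of its occupation measure. For a Borel function $f:\R\to\R$ with $f(0)=0$ we consider
\begin{equation}
V(f)^h:=\int_\R f\big(h^{-1/2}(L^{x+h}-L^x)\big)\,dx,\qquad V(f):=\int_\R\rho_{\si_x}(f)\,dx .
\end{equation}
Here $\si_x:=2\sqrt{L^x}$ and $\rho_u(f):=\E[f(uN)]$, with $N$ standard normal. The next theorem collects what is known as $h\to0$. Throughout, $\mathcal N$ is a standard normal variable independent of $\f$.

\begin{theo}\label{known}
\begin{itemize}
\item[(i)] Marcus and Rosen \cite{MR08}: if $f(y)=|y|^p$ with $p\ge1$, then $V(f)^h\to V(f)$ almost surely.
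\item[(ii)] Chen et al.\ \cite{CLMR10}, Hu and Nualart \cite{HN09,HN10}, Rosen \cite{R11,R11b}: if $f(y)=y^q$ with $q\in\{2,3\}$, then $h^{-1/2}(V(f)^h-V(f))$ converges in law to $(c_q\int_\R(L^x)^qdx)^{1/2}\mathcal N$, where $c_2=64/3$ and $c_3=192$.
\item[(iii)] Campese, Lengert and Podolskij \cite{CLP24}: if $f$ is continuous and grows at most polynomially, then $V(f)^h\toop V(f)$. If in addition $f\in C^1(\R)$ and $f'$ grows at most polynomially, then
\[
h^{-1/2}\big(V(f)^h-V(f)\big)\stab\Big(\int_\R\big(v_{\si_x}^2-\si_x^2\rho_{\si_x}(f')^2\big)dx\Big)^{1/2}\mathcal N,
\]
where $v_u^2=2\int_0^1\mathrm{cov}\big(f(u\beta_1),f(u(\beta_{s+1}-\beta_s))\big)ds$ for a Brownian motion $\beta$.
\end{itemize}
\end{theo}

\noindent Part (ii) was proved by the method of moments, by Malliavin calculus and by stochastic calculus in the time variable. Campese \cite{C17} reached all integer powers, with an $h$-dependent centering, by using Perkins' theorem \cite{P82} that $L$ is a semimartingale in space. Part (iii), to our knowledge the most general result so far, combines Perkins' theorem with limit theory for high-frequency statistics. Its proof expands $f$ to first order, and it does not give the fluctuations for $f(y)=|y|$, for indicators, or for functions with singularities.

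We call a Borel function $f$ \emph{admissible} if
\begin{equation}
f(0)=0\qquad\text{and}\qquad\rho_u(|f|)<\infty\quad\text{for all }u>0 .
\end{equation}
Both conditions are needed to pose the problem. The first is forced by the compact support of $L$. If the second fails for one $u$, it fails for all larger $u$, and $V(f)$ is undefined with positive probability. For admissible $f$ we put $F(y):=\int_0^yf(z)dz$, $\Gamma_0(f):=0$ and
\begin{equation}\label{defGamma}
\Gamma_u(f):=\frac2{u^2}\min_{\deg P\le2}\E\big[(F(uN)-P(N))^2\big],\qquad u>0,
\end{equation}
where $P$ runs through real polynomials. This number is finite, and under the hypotheses of Theorem \ref{known}(iii) it equals $v_u^2-u^2\rho_u(f')^2$; see Section \ref{sec2}. Finally, let
\begin{equation}
m(r):=\int_{-r}^rf(y)\,dy,\qquad\Lambda(h):=\int_{\sqrt h}^1m(r)^2\,\frac{dr}r,\qquad\kappa:=\frac14-\frac1{2\pi}.
\end{equation}
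Our main result covers every admissible function.

\begin{theo}\label{main}
Let $f$ be admissible. Then the integrals $V(f)^h$ and $V(f)$ converge absolutely almost surely, and the following holds as $h\to0$.
\begin{itemize}
\item[(i)] If $\Lambda(0)<\infty$, then $\int_\R\Gamma_{\si_x}(f)dx<\infty$ almost surely and
\[
\frac{V(f)^h-V(f)}{\sqrt h}\stab\Big(\int_\R\Gamma_{\si_x}(f)\,dx\Big)^{1/2}\mathcal N .
\]
\item[(ii)] If $\Lambda(0)=\infty$, then $\int_\R\Gamma_{\si_x}(f)dx=\infty$ almost surely and
\[
\frac{V(f)^h-V(f)}{\sqrt{h\Lambda(h)}}\stab\sqrt\kappa\,\mathcal N .
\]
\end{itemize}
\end{theo}

\noindent Since $m(r)\to0$ as $r\to0$, we always have $\Lambda(h)=o(\log(1/h))$. Hence the theorem has the following consequence.

\begin{cor}
For every admissible $f$ we have $V(f)^h\toop V(f)$. Moreover, the following are equivalent: (a) $h^{-1/2}(V(f)^h-V(f))$ is bounded in probability as $h\to0$; (b) it converges stably; (c) $\int_\R\Gamma_{\si_x}(f)dx<\infty$ almost surely; (d) $\Lambda(0)<\infty$.
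\end{cor}

\noindent Condition (d) concerns only the even part of $f$ near the origin. It holds if $f$ is odd, and it holds if $|f|^p$ is integrable near $0$ for some $p>1$. In particular, $f(uN)$ need not have a finite variance. The reason is that integration over $x$ gains one derivative, so that the variance \eqref{defGamma} involves $F$ rather than $f$.

The proof does not use Theorem \ref{known}. We show that, seen from either end of its support, $L$ is absolutely continuous with respect to the squared modulus of a four-dimensional Brownian motion. For that process we approximate the statistic by a martingale, with an error that is controlled by the $L^1$ norm of the test function. This norm is invariant under the scaling of the problem, so the approximation remains valid down to distances of order $h$ from the ends of the support.

Several ingredients come from earlier work. The use of blocks with frozen volatility and the function $G_f$ below are taken from \cite{CLP24}. The asymptotic Knight theorem was applied to this problem in \cite{C17,HN09,HN10}. The appearance of dimension four goes back to Ray \cite{Ray63}, and the law of $L$ at a fixed time is described by Leuridan \cite{L98}; we give a direct proof of the weaker fact that we need. Fourier estimates for occupation integrals follow an idea of Berman \cite{B69}, and the Hermite computation of the variance is that of Breuer and Major \cite{BM83}.

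Section \ref{sec2} states the comparison with the Bessel process, a functional limit theorem and the martingale approximation, and gives examples. Section \ref{sec3} contains the proofs.

\subsection*{Notation}
The letter $C$ denotes absolute constants that may vary from one occurrence to the next; other dependencies are shown by subscripts. We write $\phi_u$ for the density of $uN$, $H_k$ for the monic Hermite polynomials, and $\|\cdot\|_1$ for the norm of $L^1(\R)$. Stable convergence $Y^h\stab Y$ means that $\E[\Xi\,\Phi(Y^h)]\to\E[\Xi\,\Phi(Y)]$ for all bounded continuous $\Phi$ and all bounded (equivalently, integrable) $\f$-measurable $\Xi$, where $Y$ is defined on an extension of the probability space. The space $C((0,\infty))$ carries the topology of locally uniform convergence.

\section{Definitions and preliminary results}\label{sec2}

Let $\bS$ and $\BS$ be the infimum and supremum of $\{x:L^x>0\}$, and let $R:=\BS-\bS$. The local time seen from its two ends is
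\[
Z^-_s:=L^{\bS+s},\qquad Z^+_s:=L^{\BS-s}.
\]
Let $B=(B^1,\dots,B^4)$ be a four-dimensional Brownian motion started at $0$, with completed natural filtration $(\f_t)$. In statements about $B$ we take $\f=\f_\infty$. We set $B_s=0$ for $s<0$ and
\[
Z_s:=|B_s|^2,\qquad u_s:=2|B_s| .
\]
We shall often use that $\E|B_s|^{-p}=C_ps^{-p/2}<\infty$ for $0\le p<4$.

\begin{prop}\label{AC}
Let $\widetilde Z$ be an independent copy of $Z$ and let $T,\widetilde T>0$. The law of $(Z^-|_{[0,T]},Z^+|_{[0,\widetilde T]})$, restricted to the event $\{R>T+\widetilde T\}$, is absolutely continuous with respect to the law of $(Z|_{[0,T]},\widetilde Z|_{[0,\widetilde T]})$.
\end{prop}

For $f$ admissible or in $L^1(\R)$, define $G_f(\ell):=\frac12\rho_{2\sqrt\ell}(F)$. This function is continuous on $[0,\infty)$ and $G_f(0)=0$. For $t>0$ put
\begin{equation}\label{defU}
U(f)^h_t:=h^{-1/2}\Big(\int_{-h}^tf\big(h^{-1/2}(Z_{s+h}-Z_s)\big)ds-\int_0^t\rho_{u_s}(f)\,ds\Big)-G_f(Z_t).
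\end{equation}

\begin{theo}\label{func}
Let $f$ be admissible. If $\Lambda(0)<\infty$, put $b_h:=1$ and $\Sigma_t:=\int_0^t\Gamma_{u_s}(f)ds$. Otherwise put $b_h:=\Lambda(h)^{1/2}$ and $\Sigma_t:=\kappa/2$. Then, as $h\to0$,
\[
\big(b_h^{-1}U(f)^h_t\big)_{t>0}\stab\big(W'_{\Sigma_t}\big)_{t>0}\qquad\text{in }C((0,\infty)),
\]
where $W'$ is a Brownian motion independent of $B$.
\end{theo}

\noindent The main step towards Theorem \ref{func} is the following estimate.

\begin{prop}\label{approx}
Let $g\in L^1(\R)$ and $h>0$. Let $J\ge1$ be an integer and $a:=hJ^2$. There is a continuous square integrable $(\f_t)$-martingale $M$, vanishing on $[0,a]$, such that
\begin{align}
\E\sup_{t\ge a}\big|U(g)^h_t-U(g)^h_a-M_t\big|&\le C\|g\|_1J^{-1/32},\label{A1}\\
\E\sup_{t\ge a}\Big|\langle M\rangle_t-\int_a^t\Gamma_{u_s}(g)\,ds\Big|&\le C\|g\|_1^2J^{-1/32},\label{A2}\\
\E\sup_{t\le T}\langle M,B^i\rangle_t^2&\le C\|g\|_1^2\sqrt{hT},\qquad T>0,\ 1\le i\le4.\label{A3}
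\end{align}
\end{prop}

We record some formulas for $\Gamma$. Let $\|\varphi\|_*$ be the $L^2(\phi_1(z)dz)$ distance of $\varphi$ from the polynomials of degree at most two. Then $\Gamma_u(f)^{1/2}=\sqrt2\,u^{-1}\|F(u\,\cdot)\|_*$ is a seminorm in $f$, and $\|1_{(0,\infty)}\|_*^2=\kappa$. We have
\begin{equation}\label{repF}
F(uz)=\int_\R f(y)\big(1_{\{uz>y\}}-1_{\{0>y\}}\big)dy .
\end{equation}
By Minkowski's inequality and the bound $\PP(N>x)\le e^{-x^2/2}$ for $x\ge0$, this gives
\begin{equation}\label{Gbound}
\Gamma_u(f)^{1/2}\le\frac{\sqrt2}u\int_\R|f(y)|e^{-y^2/(4u^2)}dy<\infty .
\end{equation}
Integration by parts gives $\E[F(uN)H_{k+1}(N)]=u\,\E[f(uN)H_k(N)]$. Therefore
\begin{equation}\label{herm}
\Gamma_u(f)=2\sum_{k\ge2}\frac{\gamma_k^2}{k+1},\qquad\gamma_k:=\frac{\E[f(uN)H_k(N)]}{\sqrt{k!}} .
\end{equation}
In the setting of Theorem \ref{known}(iii), Mehler's formula gives $v_u^2=2\sum_{k\ge1}\gamma_k^2/(k+1)$, and $\gamma_1=u\rho_u(f')$. So Theorem \ref{main}(i) contains that result.

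\begin{ex}\rm
(i) Let $f(y)=|y|^p1_{\{y\ne0\}}$ and $\mu_p:=\E|N|^p$. This function is admissible exactly when $p>-1$, and Theorem \ref{main}(i) applies in this whole range, with
\[
\Gamma_u(f)=\frac{2(\mu_{2p+2}-\mu_{p+2}^2)}{(p+1)^2}\,u^{2p},\qquad u>0 .
\]
Theorem \ref{known}(iii) covers $p>1$. For $p=1$ the identity $\int_\R\si_x^2dx=4$ makes the limit Gaussian:
\[
\frac1h\int_\R|L^{x+h}-L^x|\,dx-\sqrt{\frac8{\pi h}}\int_\R\sqrt{L^x}\,dx\stab\sqrt{6-\frac{16}\pi}\;\mathcal N .
\]
(ii) For $f=1_{(0,\infty)}$ we obtain
\[
h^{-1/2}\Big(\mathrm{Leb}\{x:L^{x+h}>L^x\}-\frac R2\Big)\stab\sqrt{\frac{(\pi-3)R}{2\pi}}\;\mathcal N .
\]
(iii) Let $f(y)=|y|^{-1}(\log(1/|y|))^{-\alpha}1_{\{0<|y|<1/e\}}$ with $\alpha>1$. Then $m(r)=\frac2{\alpha-1}(\log(1/r))^{1-\alpha}$ for small $r$, so the rate is $\sqrt h$ if and only if $\alpha>3/2$. For $\alpha=3/2$,
\[
\frac{V(f)^h-V(f)}{\sqrt{h\log\log(1/h)}}\stab\sqrt{4-\frac8\pi}\;\mathcal N .
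\]
\end{ex}

\section{Proofs}\label{sec3}

\subsection{Preliminary results}

For $g\in L^1(\R)$ let $\rho^{(k)}_u(g):=(-1)^k\int g\,\phi_u^{(k)}$. Then
\begin{equation}\label{rhok}
|\rho^{(k)}_u(g)|\le C_k\|g\|_1u^{-k-1},\quad\partial_u\rho^{(k)}_u(g)=u\rho_u^{(k+2)}(g),\quad\rho^{(k)}_u(g*\phi_\ep)=\rho^{(k)}_{\sqrt{u^2+\ep^2}}(g).
\end{equation}
With $u=2\sqrt\ell>0$ it follows that $G_g'(\ell)=\rho_u^{(1)}(g)$ and $G_g''(\ell)=2\rho_u^{(3)}(g)$. Define
\[
\psi_g(b):=2\rho^{(1)}_{2|b|}(g)\,b\quad(b\in\R^4\setminus\{0\}),\qquad D_g(\ell):=4\rho^{(1)}_u(g)+u^2\rho_u^{(3)}(g).
\]
Since $B$ does not return to the origin, It\^o's formula gives
\begin{equation}\label{ito}
dG_g(Z_t)=\psi_g(B_t)\cdot dB_t+D_g(Z_t)\,dt,\qquad t>0 .
\end{equation}

\begin{lem}\label{gauss}
(a) Let $\|g\|_1\le1$, $\ep>0$, $b,b'\in\R^4\setminus\{0\}$ and $w:=|b|\wedge|b'|$. Then $\Gamma_{2|b|}(g)+|\psi_g(b)|^2\le C|b|^{-2}$ and
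\[
\big|\Gamma_{2|b|}(g*\phi_\ep)-\Gamma_{2|b'|}(g)\big|+\big|\psi_{g*\phi_\ep}(b)-\psi_g(b')\big|^2\le C\big(\ep^{1/2}+|b-b'|^{1/2}\big)w^{-5/2}.
\]
(b) Let $f$ be admissible, $A\ge1$, $f^A(y):=f(y)1_{\{|y|>A\}}$ and $0<u\le u_*$. Then $\rho_u(|f|)+\Gamma_u(f)^{1/2}\le C_{f,u_*}/u$ and
\[
|\rho_u(f^A)|+|G_{f^A}(u^2/4)|+\Gamma_u(f^A)^{1/2}\le C_{f,u_*}e^{-A^2/(16u^2)} .
\]
\end{lem}

\begin{proof}
(a) The first bound follows from \eqref{Gbound} and \eqref{rhok}. Up to a constant, the primitive of $g-g*\phi_\ep$ is $g*\omega$, where $\omega(y)=1_{\{y>0\}}-\PP(\ep N<y)$. Since $\|g*\omega\|_{L^2(\R)}^2\le\|\omega\|_{L^2(\R)}^2=C\ep$ and $\phi_u\le1/u$, we get $\Gamma_u(g-g*\phi_\ep)\le C\ep u^{-3}$. By the seminorm property,
\[
|\Gamma_u(g*\phi_\ep)-\Gamma_u(g)|\le C\ep^{1/2}u^{-5/2}.
\]
Next, let $F$ be the primitive of $g$, so that $|F|\le1$. We have
\[
\tfrac12u^2\Gamma_u(g)=\E[F(uN)^2]-\sum_{k\le2}\E[F(uN)H_k(N)]^2/k! .
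\]
Differentiating the Gaussian kernels in $u$ shows that $|\partial_u\Gamma_u(g)|\le Cu^{-3}$. Also $|\nabla\psi_g(b)|\le C|b|^{-2}$ by \eqref{rhok}. Use the derivative bounds when $|b-b'|\le w/2$ and the first bound otherwise. This yields
\[
|\Gamma_{2|b|}(g)-\Gamma_{2|b'|}(g)|+|\psi_g(b)-\psi_g(b')|^2\le Cw^{-2}\min(1,|b-b'|/w).
\]
Finally, \eqref{rhok} gives $|\psi_{g*\phi_\ep}(b)-\psi_g(b)|\le C|b|^{-1}\min(1,\ep/|b|)$. Since $\min(1,x)\le x^{1/2}$, the claim follows.

(b) The first bound follows from \eqref{Gbound} and $u\phi_u\le u_*\phi_{u_*}$. By \eqref{repF} and \eqref{Gbound}, each of the three terms in the second is at most $C_{u_*}u^{-1}\int|f^A(y)|e^{-y^2/(4u^2)}dy$. For $|y|>A$ we have
\[
u^{-1}e^{-y^2/(4u^2)}\le u^{-1}e^{-1/(16u^2)}\,e^{-A^2/(16u^2)}\,e^{-y^2/(8u_*^2)},
\]
and $u^{-1}e^{-1/(16u^2)}$ is bounded.
\end{proof}

Given $Z_s=\ell$, the increment $Z_{s+v}-Z_s$ is a shifted non-central $\chi^2$ variable. Its characteristic function is
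\[
\chi_v(\ell,\xi)=(1-2iv\xi)^{-2}\exp\Big(-\frac{2v\ell\xi^2}{1-2iv\xi}\Big).
\]
Write $X_s:=Z_{s+1}-Z_s$, and let $p(\ell,\cdot)$ be the density of $X_s$ given $Z_s=\ell$, for $s\ge0$. As $|\chi_1|\le(1+4\xi^2)^{-1}$, we have $p\le1/4$.

\begin{lem}\label{trans}
For $\ell,v>0$, $\theta\in\{0,\frac12\}$, $y>-\ell$ and $g\in L^1(\R)$,
\begin{gather}
\int_\R|\xi|^\theta|\chi_v(\ell,\xi)|\,d\xi\le C(v\ell)^{-(1+\theta)/2},\label{T1}\\
p(\ell,y)\,(\ell+y)^{-3/4}\le C\ell^{-5/4},\label{T2}\\
\Big|\int_\R g(y)p(\ell,y)\,dy-\rho_{2\sqrt\ell}(g)-D_g(\ell)\Big|\le C\|g\|_1\ell^{-3/2}.\label{T3}
\end{gather}
\end{lem}

\begin{proof}
We have $|\chi_1(\ell,\xi)|=(1+4\xi^2)^{-1}\exp(-2\ell\xi^2/(1+4\xi^2))$. This is at most $e^{-2\ell\xi^2/5}$ for $|\xi|\le1$ and at most $\xi^{-2}e^{-2\ell/5}$ for $|\xi|>1$. This proves \eqref{T1} for $v=1$, and $\chi_v(\ell,\xi)=\chi_1(\ell/v,v\xi)$ gives the general case.

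Put $\ell'=\ell+y$. If $\ell'\ge\ell/4$, then \eqref{T2} follows from \eqref{T1} by Fourier inversion. If $\ell'<\ell/4$, polar coordinates in $\R^4$ give $p(\ell,y)\le\frac14\ell'e^{-(\sqrt\ell-\sqrt{\ell'})^2/2}\le\frac14\ell'e^{-\ell/8}$, which again implies \eqref{T2}.

For $\ell\le1$, each term in \eqref{T3} satisfies the bound separately. Let $\ell>1$ and $u=2\sqrt\ell$. It suffices to bound the supremum distance between $p(\ell,\cdot)$ and $\phi_u-4\phi_u'-u^2\phi_u'''$. The latter has Fourier transform $e^{-2\ell\xi^2}(1+4i\xi-4i\ell\xi^3)$, while
\[
\chi_1(\ell,\xi)=e^{-2\ell\xi^2}(1-2i\xi)^{-2}e^z,\qquad z=\frac{-4i\ell\xi^3}{1-2i\xi}.
\]
For $|\xi|\le1$ we have $0\le\mathrm{Re}\,z\le\frac85\ell\xi^2$ and $|e^z-1-z|\le|z|^2e^{\mathrm{Re}\,z}$. So the two transforms differ there by at most $Ce^{-2\ell\xi^2/5}(\xi^2+\ell\xi^4+\ell^2\xi^6)$, whose integral is at most $C\ell^{-3/2}$. The integral of the modulus of each transform over $|\xi|>1$ is exponentially small in $\ell$.
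\end{proof}

The next lemma takes the place of a smoothness assumption on the test function.

\begin{lem}\label{rough}
Let $\|g\|_1\le1$, $\ep>0$ and $r:=g-g*\phi_\ep$. For $s>0$ and $k\ge1$,
\[
\big|\E[r(X_s)|\f_s]\big|\le C\ep^{1/2}Z_s^{-3/4},\qquad\E\Big[\Big(\int_k^{k+1}r(X_s)\,ds\Big)^2\Big]\le C\ep^{1/2}k^{-5/4}.
\]
\end{lem}

\begin{proof}
We have $\|r\|_1\le2$ and $|\hat r(\xi)|\le1-e^{-\ep^2\xi^2/2}\le|\ep\xi|^{1/2}$. Parseval's identity and \eqref{T1} give the first bound. For $s<t<s+1$, write
\[
X_t=(Z_{t+1}-Z_{s+1})+(Z_{s+1}-Z_t).
\]
The second summand is $\f_{s+1}$-measurable, and the first is an increment over a time $t-s$. The same argument therefore gives
\[
\big|\E[r(X_t)|\f_{s+1}]\big|\le C\ep^{1/2}(t-s)^{-3/4}Z_{s+1}^{-3/4}.
\]
By \eqref{T2}, $\E[|r(X_s)|Z_{s+1}^{-3/4}|\f_s]\le CZ_s^{-5/4}$. Hence
\[
|\E[r(X_s)r(X_t)]|\le C\ep^{1/2}(t-s)^{-3/4}s^{-5/4},
\]
and we integrate over $k<s<t<k+1$. Fubini's theorem applies, since the same computation with $|r|$ and $\theta=0$ gives $\E|r(X_s)r(X_t)|\le C(t-s)^{-1/2}$.
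\end{proof}

Call a measurable process $\eta$ \emph{centered} if $\eta_s$ is $\f_{s+1}$-measurable and $\E[\eta_s|\f_s]=0$ for all $s$. The variables $\int_k^{k+1}\eta_sds$ then form a martingale difference sequence along even integers $k$, and another along odd $k$. By the inequalities of Doob and Burkholder, for integers $K,n\ge1$,
\begin{align}
\E\sup_{t\ge K}\Big|\int_K^t\eta_sds\Big|^2&\le C\sum_{k\ge K}\E\Big|\int_k^{k+1}\eta_sds\Big|^2+C\,\E\sup_{k\ge K}\Big(\int_k^{k+1}|\eta_s|ds\Big)^2\label{M1}\\
&\le C\int_K^\infty\E[\eta_s^2]\,ds,\label{M2}\\
\E\sup_{K\le t\le K+n}\Big|\int_K^t\eta_sds\Big|^4&\le Cn^2\sup_{K\le s<K+n}\E[\eta_s^4].\label{M3}
\end{align}

\subsection{Comparison with the Bessel process}

We prove Proposition \ref{AC}. Extend $W$ to $[0,\infty)$ and write $L_t$ for its local time profile at time $t$. We write BESQ$(d)$ for the squared Bessel process of dimension $d$.

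\medskip\noindent(a) \textit{An exponential time.} Let $\tau$ be an independent exponential time of rate $1/2$. We use Ray's theorem in the form given by Biane and Yor \cite{BY88}. The variable $L^0_\tau$ is standard exponential and independent of $W_\tau$. Given $L_\tau^0=\ell$ and $W_\tau=b>0$, the processes $(L_\tau^{-x})_{x\ge0}$ and $(L_\tau^x)_{x\ge0}$ are independent diffusions started at $\ell$, solving
\[
dY_x=2\sqrt{Y_x}\,d\beta_x+c_x\,dx
\]
with $c_x=-2Y_x$ and $c_x=2\cdot1_{\{x\le b\}}-2Y_x$, respectively. The case $b<0$ is symmetric.

Both diffusions are absorbed at $0$ in finite time, and the second is positive on $[0,b]$. Thus $\int c_x^2Y_x^{-1}1_{\{Y_x>0\}}dx<\infty$ almost surely. Apply Girsanov's theorem up to the time at which this integral reaches $n$, and let $n\to\infty$. It follows that the law of $L_\tau$ is absolutely continuous with respect to the law $\mathbb Q$ of two conditionally independent BESQ$(0)$ processes, running left and right from a common standard exponential value at $x=0$.

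We recall two facts about a BESQ$(0)$ process $Y$ started at $\ell$ (see \cite[Chapter XI]{RY99}). Its absorption time has density $\ell(2r^2)^{-1}e^{-\ell/(2r)}$. On the event $\{Y_s>0\}$, its law on $[0,s]$ has density $\ell/Y_s$ with respect to BESQ$(4)$. Conditionally on absorption at time $r>s$, that density therefore becomes
\[
\Big(\frac r{r-s}\Big)^2\exp\Big(\frac\ell{2r}-\frac{Y_s}{2(r-s)}\Big).
\]
This is the density of a four-dimensional Brownian bridge ending at the origin at time $r$.

So under $\mathbb Q$, given the support $[\bS,\BS]$ and the value $\ell$ at $0$, the two halves are independent BESQ$(4)$ bridges from $\ell$ to $0$. Given the support, $\ell$ has a density. The squared modulus of a four-dimensional Brownian bridge from $0$ to $0$ over $[\bS,\BS]$ has the same description, with a strictly positive density for $\ell$. Its law thus dominates the conditional law of the profile. If the bridge is longer than $T+\widetilde T$, its two end pieces have a joint density with respect to two independent Brownian motions. This proves the proposition with $L_\tau$ in place of $L$.

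\medskip\noindent(b) \textit{The fixed time.} Let $A$ be a Borel null set for $(Z|_{[0,T]},\widetilde Z|_{[0,\widetilde T]})$. For a bounded open interval $I$, let $A_I$ be the set of profiles with $\bS+T<\inf I$ and $\BS-\widetilde T>\sup I$ whose pair of end pieces lies in $A$. Membership in $A_I$ depends only on the values of the profile outside $I$. By (a), $\PP(L_t\in A_I)=0$ for almost every $t$.

Fix $0<v<v+\delta<1$, and let $q^I_t$ be the transition density of Brownian motion killed on leaving $I$. A piece of path inside $I$ produces no local time outside $I$. By the Markov property, for every $\delta'>0$,
\[
\PP\big(L_{1-\delta+\delta'}\in A_I,\ W([v,v+\delta'])\subset I\big)=\int_I\int_I\phi_{\sqrt v}(y)\,q^I_{\delta'}(y,z)\,\Psi(y,z)\,dy\,dz .
\]
Here $\Psi(y,z)$ is the probability that $A_I$ contains the sum of the local times of two independent paths: a bridge from $0$ to $y$ of duration $v$, and a Brownian motion from $z$ of duration $1-v-\delta$. It does not depend on $\delta'$.

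The left side vanishes for almost every $\delta'$, and $q^I_{\delta'}>0$ on $I^2$. Hence $\Psi=0$ almost everywhere on $I^2$, and the left side also vanishes for $\delta'=\delta$. On $\{R>T+\widetilde T\}$ there is a rational interval $I$ with closure in $(\bS+T,\BS-\widetilde T)$, and $W$ stays in $I$ during some rational subinterval of $(0,1)$. A countable union over $I,v,\delta$ completes the proof. \qed

\subsection{The martingale approximation}

We prove Proposition \ref{approx}. Consider the substitution
\begin{equation}\label{scale}
B\mapsto h^{-1/2}B_{h\,\cdot},\qquad g\mapsto h^{1/2}g(h^{1/2}\,\cdot).
\end{equation}
It preserves $\|g\|_1$, and the new values of $U(g)^1_t$ and $\int_{J^2}^t\Gamma_{u_s}(g)ds$ are the old values of $U(g)^h_{ht}$ and $\int_a^{ht}\Gamma_{u_s}(g)ds$. So we may assume $h=1$ and, by homogeneity, $\|g\|_1\le1$. Then $a=J^2$.

\subsubsection{Blocks and decomposition}

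For $j\ge J$ put
\[
I_j:=[j^2,(j+1)^2),\qquad\ep_j:=j^{7/8},\qquad g_j:=g*\phi_{\ep_j}.
\]
Then $|g_j|\le\ep_j^{-1}$, $|g_j'|\le\ep_j^{-2}$ and $|\psi_{g_j}|\le\ep_j^{-1}$. For $s\in I_j$ define
\[
X^0_s:=2B_{j^2}\cdot(B_{s+1}-B_s),\qquad\vartheta_s:=g_j(X^0_s)-\rho_{u_{j^2}}(g_j)-\psi_{g_j}(B_{j^2})\cdot(B_{s+1}-B_s).
\]
Given $\f_s$, the variable $X_s^0$ is centered normal with variance $u_{j^2}^2$, and $\vartheta_s$ is $g_j(X^0_s)$ with its Hermite components of order $0$ and $1$ removed. So $\vartheta$ is centered, and $|\vartheta_s|\le C\ep_j^{-1}(1+|B_{s+1}-B_s|)$. Set
\[
\zeta_j:=\int_{j^2}^{j^2+2j}\vartheta_s\,ds,\qquad M_t:=\sum_{j\ge J}\E[\zeta_j|\f_t].
\]
The variable $\zeta_j$ is $\f_{(j+1)^2}$-measurable and $\E[\zeta_j|\f_{j^2}]=0$. Thus $M$ is a continuous martingale that vanishes on $[0,a]$ and has increment $\zeta_j$ over $I_j$.

Let $Q_t:=\int_a^t\psi_g(B_v)\cdot dB_v$. For $s\in I_j$ we write $\{Y\}_s:=Y-\E[Y|\f_s]$ and define
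\begin{align*}
e_s&:=\E[g(X_s)|\f_s]-\rho_{u_s}(g)-D_g(Z_s),&\eta^1_s&:=\{(g-g_j)(X_s)\}_s,\\
\eta^2_s&:=\{g_j(X_s)-g_j(X^0_s)\}_s,&\eta^3_s&:=\int_s^{s+1}\big(\psi_{g_j}(B_{j^2})-\psi_g(B_v)\big)\cdot dB_v .
\end{align*}
The three processes $\eta^i$ are centered, and
\[
g(X_s)-\rho_{u_s}(g)=D_g(Z_s)+(Q_{s+1}-Q_s)+\vartheta_s+e_s+\eta^1_s+\eta^2_s+\eta^3_s .
\]
Together with \eqref{ito}, this shows that $U(g)^1_t-U(g)^1_a-M_t$ equals
\begin{equation}\label{dec}
\int_a^t(e_s+\eta^1_s+\eta^2_s+\eta^3_s)\,ds+\Big(\int_a^t(Q_{s+1}-Q_s)\,ds-Q_t\Big)+\Big(\int_a^t\vartheta_s\,ds-M_t\Big).
\end{equation}
For $j^2\le v\le(j+1)^2+1$, H\"older's inequality with exponents $6$ and $6/5$ gives
\[
\E\big[|B_v-B_{j^2}|^{1/2}(|B_v|\wedge|B_{j^2}|)^{-5/2}\big]\le Cj^{1/4-5/2}.
\]
Since $\ep_j^{1/2}j^{-5/2}=j^{-33/16}$, Lemma \ref{gauss}(a) yields, for such $v$,
\begin{equation}\label{freeze}
\E\big|\Gamma_{u_{j^2}}(g_j)-\Gamma_{u_v}(g)\big|+\E\big|\psi_{g_j}(B_{j^2})-\psi_g(B_v)\big|^2\le Cj^{-33/16}.
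\end{equation}
We will use repeatedly that $\sum_{j\ge J}(2j+1)j^{-33/16}\le CJ^{-1/16}$.

\subsubsection{The error terms}

We bound the expected supremum over $t\ge a$ of each term in \eqref{dec}.

\medskip\noindent(a) By \eqref{T3}, $\E\int_a^\infty|e_s|ds\le C\int_a^\infty s^{-3/2}ds\le C/J$.

\medskip\noindent(b) For an integer $k\in I_j$, Lemma \ref{rough} gives
\[
\E\Big|\int_k^{k+1}\eta^1_sds\Big|^2\le C(\ep_j^{1/2}j^{-5/2}+\ep_jj^{-3})\le Cj^{-33/16}.
\]
Moreover,
\[
\int_k^{k+1}|\eta^1_s|ds\le\Big|\int_k^{k+1}(|g|-|g|*\phi_{\ep_j})(X_s)\,ds\Big|+C\ep_j^{1/2}\int_k^{k+1}Z_s^{-3/4}ds+\frac2{\ep_j}.
\]
By Lemma \ref{rough} applied to $|g|$, the first term on the right has second moment at most $Cj^{-33/16}$, and so does the second. The third is at most $2/\ep_J$. Now \eqref{M1} gives $\E\sup_t|\int_a^t\eta^1_sds|^2\le CJ^{-1/16}$.

\medskip\noindent(c) Let $s\in I_j$. Since $X_s-X^0_s=(B_{s+1}+B_s-2B_{j^2})\cdot(B_{s+1}-B_s)$, we have $\E|\eta^2_s|^2\le Cj\ep_j^{-4}=Cj^{-5/2}$. By \eqref{freeze}, $\E|\eta_s^3|^2\le Cj^{-33/16}$. So \eqref{M2} gives the bound of (b) for $\eta^2$ and $\eta^3$ as well.

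\medskip\noindent(d) The middle term of \eqref{dec} equals $\int_t^{t+1}(Q_s-Q_t)ds-\int_a^{a+1}(Q_s-Q_a)ds$. Its modulus is at most $3\sup_{k\ge a}O_k$, where $k$ is an integer and $O_k:=\sup_{k\le s\le k+2}|Q_s-Q_k|$. Burkholder's inequality and $|\psi_g(b)|\le C/|b|$ give $\E O_k^3\le Ck^{-3/2}$. Hence $\E\sup_{k\geq a}O_k\le CJ^{-1/3}$.

\medskip\noindent(e) Let $\eta^4$ equal $\vartheta$ on the last unit interval of each $I_j$, and $0$ elsewhere. By \eqref{M2},
\[
\E\sup_t\Big|\int_a^t\eta^4_sds\Big|^2\le C\sum_{j\ge J}\ep_j^{-2}\le CJ^{-3/4}.
\]
For $t\in I_j$ we have
\[
\int_a^t(\vartheta_s-\eta^4_s)\,ds-M_t=\int_{j^2}^t(\vartheta_s-\eta_s^4)\,ds-\E[\zeta_j|\f_t].
\]
By \eqref{M3},
\begin{equation}\label{four}
\E[\zeta_j^4]\le Cj^2\ep_j^{-4}=Cj^{-3/2}.
\end{equation}
By \eqref{M3} and Doob's inequality, the same bound holds for the fourth moment of the supremum over $t\in I_j$ of the preceding expression. Summing over $j$ shows that its expected supremum over $t\ge a$ is at most $CJ^{-1/8}$.

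\medskip\noindent Estimates (a)--(e) prove \eqref{A1}.

\subsubsection{The brackets}

Let $\gamma_k$ be the coefficients in \eqref{herm} for the function $g_j$ and $u=u_{j^2}$. For $s,t\in I_j$, Mehler's formula gives $\E[\vartheta_s\vartheta_t|\f_{j^2}]=\sum_{k\ge2}\gamma_k^2(1-|t-s|)_+^k$. Hence
\[
\E[\zeta_j^2|\f_{j^2}]=\sum_{k\ge2}\gamma_k^2\Big(\frac{4j}{k+1}-\frac2{(k+1)(k+2)}\Big),
\]
which lies between $(2j-1)\Gamma_{u_{j^2}}(g_j)$ and $2j\,\Gamma_{u_{j^2}}(g_j)$. With Lemma \ref{gauss}(a) and \eqref{freeze} we obtain
\begin{equation}\label{condvar}
\E[\zeta_j^2]\le\frac Cj,\qquad\sum_{j\ge J}\E\Big|\E[\zeta_j^2|\f_{j^2}]-\int_{I_j}\Gamma_{u_s}(g)\,ds\Big|\le CJ^{-1/16}.
\end{equation}
Let $A_j$ be the increment of $\langle M\rangle$ over $I_j$. Then $\E[A_j|\f_{j^2}]=\E[\zeta_j^2|\f_{j^2}]$, and $\E[A_j^2]\le Cj^{-3/2}$ by \eqref{four} and the Burkholder--Davis--Gundy inequality. Doob's inequality gives
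\[
\E\sup_n\Big|\sum_{j=J}^n\big(A_j-\E[A_j|\f_{j^2}]\big)\Big|^2+\E\sup_{j\ge J}A_j^2\le CJ^{-1/2}.
\]
Together with \eqref{condvar}, this proves \eqref{A2} with the supremum restricted to the times $j^2$. Both processes in \eqref{A2} are nondecreasing, so passing to all times adds at most $\sup_jA_j$.

Since $\vartheta_s$ has no Hermite component of order one, $\E[\zeta_j(B^i_{(j+1)^2}-B^i_{j^2})|\f_{j^2}]=0$. The increments of $\langle M,B^i\rangle$ over the blocks are therefore martingale differences. By the Kunita--Watanabe inequality, the total variation of $\langle M,B^i\rangle$ on $I_j$ has second moment at most $(2j+1)\E[\zeta_j^2]\le C$. At most $\sqrt T$ blocks meet $[0,T]$, so \eqref{A3} follows from Doob's inequality. \qed

\subsection{The variance near the edge}

\begin{lem}\label{edge}
Let $f$ be admissible and $t>0$. If $\Lambda(0)<\infty$, then $\int_0^t\Gamma_{u_s}(f)ds<\infty$ almost surely. If $\Lambda(0)=\infty$, then
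\[
\Lambda(a)^{-1}\int_a^t\Gamma_{u_s}(f)\,ds\toop\frac\kappa2\qquad\text{as }a\to0,
\]
and in particular $\int_0^t\Gamma_{u_s}(f)ds=\infty$ almost surely.
\end{lem}

\begin{proof}
The integrand is locally bounded on $(0,\infty)$, so we may take $t=1$. We first show that
\begin{equation}\label{L2}
\int_0^1\Big(\Gamma_{u_s}(f)^{1/2}-\sqrt{2\kappa}\,\frac{|m(\sqrt s)|}{u_s}\Big)^2ds<\infty\qquad\text{almost surely}.
\end{equation}
By Lemma \ref{gauss}(b) with $A=1$, we may assume that $f$ vanishes outside $[-1,1]$. Compare $z\mapsto F(u_sz)$ with $z\mapsto m(\sqrt s)1_{\{z>0\}}$ in the seminorm $\|\cdot\|_*$. By \eqref{repF}, the bracket in \eqref{L2} has modulus at most $\sqrt2\int|f(y)|\,u_s^{-1}\omega_s(y)\,dy$, where
\[
\omega_s(y):=\big\|z\mapsto1_{\{u_sz>y\}}-1_{\{|y|\le\sqrt s\}}1_{\{z>0\}}\big\|_* .
\]
For $x>0$ we have $\PP(0<N<x)\le x$ and $\PP(N>x)\le1/x$. Hence $\omega_s(y)^2\le|y|/u_s$ if $|y|\le\sqrt s$, and $\omega_s(y)^2\le u_s/|y|$ otherwise. For all $y\ne0$ it follows that
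\[
\E\int_0^\infty\frac{\omega_s(y)^2}{u_s^2}\,ds\le\frac C{|y|}\int_0^{y^2}s^{-1/2}ds+C|y|\int_{y^2}^\infty s^{-3/2}ds\le C .
\]
Minkowski's inequality in $L^2(\PP\otimes ds)$ proves \eqref{L2}.

Put $Y_s:=s/u_s^2$. Its law does not depend on $s$, and its mean is $1/8$. Since $\int_a^1m(\sqrt s)^2ds/s=2\Lambda(a)$, the variable
\[
S_a:=2\kappa\int_a^1m(\sqrt s)^2\,Y_s\,\frac{ds}s
\]
has mean $\kappa\Lambda(a)/2$. With \eqref{L2}, this settles the case $\Lambda(0)<\infty$.

Now let $\Lambda(0)=\infty$. Replacing $Y_s$ by $Y_s\wedge A$ changes $S_a/\Lambda(a)$ by at most $C\,\E(Y_1-A)_+$ in $L^1$. The Gaussian vectors $B_s/\sqrt s$ and $B_{s'}/\sqrt{s'}$ have correlation $\sqrt{s/s'}$ for $s<s'$. So Mehler's formula gives
\[
|\mathrm{cov}(Y_s\wedge A,Y_{s'}\wedge A)|\le A^2\sqrt{s/s'} .
\]
As $m$ is bounded on $[0,1]$, the truncated version of $S_a$ has variance at most $C_fA^2\Lambda(a)$. Letting $a\to0$ and then $A\to\infty$, we get $S_a/\Lambda(a)\toop\kappa/2$. By \eqref{L2}, the difference $(\int_a^1\Gamma_{u_s}(f)ds)^{1/2}-S_a^{1/2}$ is almost surely bounded in $a$, and the claim follows.
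\end{proof}

\subsection{The functional stable limit theorem}

We prove Theorem \ref{func}. We first note that, for Borel $g\ge0$ and $K\ge0$,
\begin{equation}\label{occ}
\E\int_0^\infty g(Z_s)\,ds=\tfrac12\int_0^\infty g(y)\,dy,\qquad\E\int_{-1}^Kg(X_s)\,ds\le(1+K)\|g\|_1 .
\end{equation}
The identity follows by integrating the density $y(4s^2)^{-1}e^{-y/(2s)}$ of $Z_s$ over $s$. The inequality follows from the identity and $p\le1/4$. Since $f$ is locally integrable and $Z$ is locally bounded, \eqref{occ}, \eqref{scale} and Lemma \ref{gauss}(b) show that the integrals in \eqref{defU} converge absolutely almost surely. Now fix $0<t_0<T$. It suffices to prove stable convergence in $C([t_0,T])$.

\subsubsection{Truncation}

Admissibility implies $\log(1+\int_{-A}^A|f|)=o(A^2)$ as $A\to\infty$. We can therefore choose $y_h$ with $y_h^2/\log(1/h)\to\infty$ so slowly that the functions
\[
f_1:=f1_{[-1,1]},\qquad f_2:=f1_{[-y_h,y_h]}
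\]
satisfy $h^\delta\|f_2\|_1\to0$ for every $\delta>0$. Put $J_2:=\lceil h^{-1/4}\rceil$ and $a_2:=hJ_2^2$, so that $a_2\sim\sqrt h$.

By L\'evy's modulus of continuity, almost surely
\[
\sup_{s\le T}h^{-1/2}|B_{s+h}-B_s|=O\big(\sqrt{\log(1/h)}\big),\qquad\sup_{s\le a_2+h}|B_s|=O(h^{1/5}).
\]
So, for small $h$, the quantity $h^{-1/2}|Z_{s+h}-Z_s|$ is at most $1$ for $s\le a_2$ and at most $y_h$ for $s\le T$. Apply Lemma \ref{gauss}(b) with $A=1$ on $[0,a_2]$, and with $A=y_h$ on $[0,T]$. In both cases the exponential factor is smaller than every power of $h$. Hence, almost surely,
\begin{equation}\label{trunc1}
U(f-f_1)^h_{a_2}\to0,\qquad\sup_{t\le T}|U(f-f_2)^h_t|\to0 .
\end{equation}
The same lemma, the seminorm property of $\Gamma_u^{1/2}$ and $\int_0^Tu_s^{-1}ds<\infty$ give, almost surely,
\begin{equation}\label{trunc2}
\int_0^{a_2}|\Gamma_{u_s}(f)-\Gamma_{u_s}(f_1)|\,ds+\int_0^T|\Gamma_{u_s}(f)-\Gamma_{u_s}(f_2)|\,ds\to0 .
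\end{equation}

\subsubsection{The initial segment}

We claim that $U(f_1)^h_{hK}\toop0$ for each fixed $K\ge1$. Clearly $G_{f_1}(Z_{hK})\to0$. By \eqref{scale}, the rest of $U(f_1)^h_{hK}$ has the law of
\[
\int_{-1}^Kg^h(X_s)\,ds-\int_0^K\rho_{u_s}(g^h)\,ds,\qquad g^h(y):=h^{1/2}f_1(h^{1/2}y).
\]
On the event $\{\sup_{s\le K}|X_s|\le A\}$, the first integral has first absolute moment at most $(1+K)\int_{|y|\le A\sqrt h}|f|$ by \eqref{occ}. This tends to zero, and the probability of the event tends to one as $A\to\infty$. The second integral is bounded by
\[
\int_\R|f_1(y)|\int_0^K\phi_{u_s}(y/\sqrt h)\,ds\,dy,
\]
which tends to zero by dominated convergence, because $\phi_{u_s}\le1/u_s$. This proves the claim.

By a diagonal argument, we can choose integers $J_1=J_1(h)\to\infty$ with $J_1\le J_2$ such that
\begin{equation}\label{init}
U(f_1)^h_{a_1}\toop0,\qquad a_1:=hJ_1^2 .
\end{equation}
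If $\Lambda(0)=\infty$, we also require $\log J_1=o(\Lambda(h))$. Since $m$ is bounded on $[0,1]$, this gives $\Lambda(a_1)/\Lambda(h)\to1$.

\subsubsection{Convergence of the martingale}

Let $M^{(1)}$ and $M^{(2)}$ be the martingales of Proposition \ref{approx} for $(f_1,J_1)$ and $(f_2,J_2)$, and set
\[
M^h_t:=b_h^{-1}\big(M^{(1)}_{t\wedge a_2}+M^{(2)}_t\big).
\]
The two summands move on disjoint time intervals. All error bounds in that proposition tend to zero, because $J_1\to\infty$ and $h^\delta\|f_2\|_1\to0$ for every $\delta>0$. By \eqref{A1}, \eqref{trunc1} and \eqref{init},
\[
\sup_{t_0\le t\le T}\big|b_h^{-1}U(f)^h_t-M^h_t\big|\toop0 .
\]
By \eqref{A2} and \eqref{trunc2}, $b_h^2\langle M^h\rangle_t-\int_{a_1}^t\Gamma_{u_s}(f)ds\toop0$ uniformly on $[t_0,T]$. Lemma \ref{edge} and \eqref{A3} now give
\[
\sup_{t_0\le t\le T}|\langle M^h\rangle_t-\Sigma_t|\toop0,\qquad\sup_{t\le T}|\langle M^h,B^i\rangle_t|\toop0 .
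\]

We use the asymptotic Knight theorem of Pitman and Yor \cite[Theorem XIII.2.3]{RY99} in the following form. Consider a sequence of vectors of continuous local martingales that start at $0$ and have infinite total quadratic variations. If their mutual brackets tend to zero in probability, uniformly on $[0,\infty)$, then their Dambis--Dubins--Schwarz Brownian motions converge jointly in law to independent Brownian motions.

Continue $M^h$ after time $T$ by an independent Brownian motion, and write $M^h_t=\beta^h_{\langle M^h\rangle_t}$. The theorem shows that $(\beta^h,B)$ converges in law to $(W',B)$. As $B$ does not depend on $h$, this means $\beta^h\stab W'$. Hence $(\beta^h,\langle M^h\rangle|_{[t_0,T]})\stab(W',\Sigma|_{[t_0,T]})$, and composing the two components proves Theorem \ref{func}. \qed

\subsection{Proof of Theorem \ref{main}}

Put $\check f(y):=f(-y)$. This function has the same $\rho_u$, $\Gamma_u$ and $\Lambda$ as $f$, and $G_{\check f}=-G_f$. Let $U^{h,-}$ and $U^{h,+}$ be defined by \eqref{defU} for the pairs $(f,Z^-)$ and $(\check f,Z^+)$, and let $\Sigma^-$ and $\Sigma^+$ be the corresponding processes from Theorem \ref{func}.

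By Proposition \ref{AC}, an almost sure property of $Z$ on bounded intervals holds for $Z^\pm$ on every $[0,t]$ with $t<R$. In particular, $L>0$ on $(\bS,\BS)$. Splitting $(\bS,\BS)$ at its midpoint, we see that $V(f)$ converges absolutely, and Lemma \ref{edge} gives both assertions about $\int_\R\Gamma_{\si_x}(f)dx$. The integral $V(f)^h$ converges absolutely as well. If $R>h$, split it at $x=\bS+(R-h)/2$; the two parts are the first integral in \eqref{defU} for $(f,Z^-)$ and for $(\check f,Z^+)$, with $t=(R-h)/2$. If $R\le h$, it equals $\int_\R(f+\check f)(h^{-1/2}L^x)dx$, and the identity in \eqref{occ} applies.

Let $c:=\bS+R/2$ and $h<R/2$. In $V(f)^h$, substitute $x=\bS+s$ for $x\le c$ and $x+h=\BS-s$ for $x>c$. This gives
\[
\frac{V(f)^h-V(f)}{\sqrt h}=U^{h,-}_{R/2}+U^{h,+}_{R/2-h}+G_f(L^c)-G_f(L^{c+h})-h^{-1/2}\int_c^{c+h}\rho_{\si_x}(f)\,dx .
\]
The last three terms have a sum that tends to zero almost surely.

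Next we transfer Theorem \ref{func}. By independence, it holds jointly for $(f,Z)$ and $(\check f,\widetilde Z)$, with independent limiting Brownian motions $W'$ and $W''$. Fix $T,\widetilde T,\delta>0$. For $h<\delta$, the pair $(U^{h,-}|_{(0,T]},U^{h,+}|_{(0,\widetilde T]})$ is a function of
\[
\Pi:=\big(Z^-|_{[0,T+\delta]},Z^+|_{[0,\widetilde T+\delta]}\big).
\]
For bounded $\f$-measurable $\Xi$, Proposition \ref{AC} shows that the signed measure
\[
\E\big[\Xi\,1_{\{R>T+\widetilde T+2\delta\}}1_{\{\Pi\in\,\cdot\,\}}\big]
\]
has an integrable density with respect to the law of the corresponding pieces of $(Z,\widetilde Z)$. Use this density as the test variable in the stable convergence, and then let $\delta\to0$. We obtain
\begin{equation}\label{transfer}
b_h^{-1}\big(U^{h,-}|_{(0,T]},U^{h,+}|_{(0,\widetilde T]}\big)\stab\big(W'_{\Sigma^-},W''_{\Sigma^+}\big)\qquad\text{on the event }\{R>T+\widetilde T\},
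\end{equation}
where $W'$ and $W''$ are independent of each other and of $\f$.

Fix $\ep\in(0,1)$ and put $R_\ep:=(1-\ep)R/2$. Countably many events $\{R_\ep<T,\ R/2<\widetilde T,\ T+\widetilde T<R\}$ cover $\Omega$. Stable convergence allows evaluation at $\f$-measurable times, and it holds on $\Omega$ if it holds on each set of a countable cover. Hence \eqref{transfer} yields
\[
b_h^{-1}\big(U^{h,-}_{R_\ep}+U^{h,+}_{R/2-h}\big)\stab\big(\Sigma^-_{R_\ep}+\Sigma^+_{R/2}\big)^{1/2}\mathcal N .
\]
The same argument with the events $\{R/2<T,\ T+\widetilde T<R\}$ yields
\[
b_h^{-1}\big(U^{h,-}_{R/2}-U^{h,-}_{R_\ep}\big)\stab\big(\Sigma^-_{R/2}-\Sigma^-_{R_\ep}\big)^{1/2}\mathcal N .
\]
The last limit tends to zero as $\ep\to0$. Letting first $h\to0$ and then $\ep\to0$, we conclude that
\[
\frac{V(f)^h-V(f)}{b_h\sqrt h}\stab\big(\Sigma^-_{R/2}+\Sigma^+_{R/2}\big)^{1/2}\mathcal N .
\]
The sum $\Sigma^-_{R/2}+\Sigma^+_{R/2}$ equals $\int_\R\Gamma_{\si_x}(f)dx$ if $\Lambda(0)<\infty$, and $\kappa$ if $\Lambda(0)=\infty$. This proves both parts of Theorem \ref{main}. \qed

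\end{document}
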